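\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\MM}{M^{(2)}_n}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Maximum interpoint distance in arbitrary dimension]{The maximum interpoint distance in a spherically symmetric sample of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jammalamadaka and Janson proved a Gumbel limit for the diameter of a spherically symmetric sample in a fixed dimension $d$. We weaken their tail condition, let $d$ depend arbitrarily on the sample size $n$, and find all the resulting limit laws. For exponential-type radial tails with norming constants $a_n,b_n$, the limit is Gumbel if and only if $d=o(a_n^2/b_n^2)$. The same holds for Weibull-type tails of every index $\gamma$, except that for $1<\gamma<2$ the Gumbel law can also fail at exactly one limiting value of $db_n/a_n$. For log-concave densities we obtain a Gumbel approximation with error $O(1/d+1/\log n)$, and neither term can be improved. The proofs use an inequality valid for all spherically symmetric samples: treating the pairwise angles as independent changes the distribution function of the diameter by at most $(8d)^{-1/2}$.
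\end{abstract}

\maketitle

\section{Introduction and main results}

Consider independent copies $X_1,\dots,X_n$ of a spherically symmetric random vector $X$ in $\R^d$, $d\ge2$, and their diameter
\[
\MM:=\max_{1\le i<j\le n}|X_i-X_j|.
\]
Jammalamadaka and Janson \cite[Theorem 1.1]{JJ} proved the following. If $d$ is fixed, $0<b_n=o(a_n)$, and
\begin{equation}\label{JJa}
\PP(|X|>a_n+tb_n)=\frac{1+o(1)}n e^{-t}\qquad\text{uniformly for }|t|\le\frac{d-1}2\log\frac{a_n}{b_n},
\end{equation}
then
\begin{equation}\label{JJb}
\frac{\MM-2a_n}{b_n}+\frac{d-1}2\log\frac{a_n}{b_n}-\log\log\frac{a_n}{b_n}-\log c_d\dto V.
\end{equation}
Here $c_d:=(d-1)2^{d-4}\Gamma(d/2)/\sqrt\pi$ and $\PP(V\le x)=e^{-e^{-x}}$.

Their theorem contains the results of Matthews and Rukhin \cite{MR} (normal distribution) and Henze and Klein \cite{HK} (Kotz distributions). Other work in fixed dimension includes Mayer and Molchanov \cite{MM} (distributions in a ball), Demichel, Fermin and Soulier \cite{DFS} (elliptical distributions and $\ell^q$-norms) and Henze and Jammalamadaka \cite{HJ} (ellipsoids). Growing dimension has been treated by Cai, Fan and Jiang \cite{CFJ} (uniform distribution on a sphere), and by Tang, Lu and Xie \cite{TLX}, Heiny and Kleemann \cite{HeK} and Heiny, Jiang, Pham and Qi \cite{HJPQ} (independent coordinates, with $n$ restricted in terms of $d$).

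We extend \eqref{JJb} to every sequence of dimensions $d=d_n$, under a weaker assumption than \eqref{JJa}. Two changes take place as $d$ grows. When $d$ passes the order $a_n/b_n$, the longest pair turns from almost opposite to almost orthogonal. When $d$ reaches the order $(a_n/b_n)^2$, the angles fluctuate so little that only the outermost few points compete, and the Gumbel law is lost.

\subsection{Notation}
Both $d$ and the law of $X$ may depend on $n$. Limits are taken as $n\to\infty$, possibly along a subsequence. Let $\eta$ be one coordinate of a uniform random unit vector in $\R^d$, and put
\[
k:=\frac{d-1}2,\qquad T(r,s,c):=(r^2+s^2+2rsc)^{1/2},\qquad p_t(r,s):=\PP\bigl(T(r,s,\eta)>t\bigr).
\]
Thus $p_t(r,s)$ is the probability that two vectors of lengths $r$ and $s$, with independent uniform directions, are more than $t$ apart.

\subsection{Main results}
Fix $\gamma\ge0$. Our assumption is that there are numbers $0<b_n=o(a_n)$ and continuously differentiable functions $g_n$ on $J_n:=[a_n/3,4a_n/3]$ such that
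\begin{equation}\label{H1}
g_n(a_n)=0,\qquad b_ng_n'(a_ny)\to y^{\gamma-1}\quad\text{uniformly for }\tfrac13\le y\le\tfrac43,
\end{equation}
and, for every fixed $K$,
\begin{equation}\label{H2}
\PP(|X|>x)=\frac{1+o(1)}ne^{-g_n(x)}\quad\text{uniformly for $x\in J_n$ with }-k\log\frac{a_n}{b_n}\le g_n(x)\le K.
\end{equation}
Condition \eqref{JJa} implies this with $\gamma=1$ and $g_n(x)=(x-a_n)/b_n$.

The centering is determined by $g_n$ and $d$. Let $\mu$ be the measure on $J_n$ with density $g_n'e^{-g_n}$, and define
\begin{equation}\label{Lambda}
\lambda(r,t):=\int_{s<r}p_t(r,s)\dd\mu(s),\qquad
\Lambda(t):=\int\bigl(1-e^{-\lambda(r,t)}\bigr)\dd\mu(r).
\end{equation}
On $[0,8a_n/3]$ the function $\Lambda$ is continuous and decreases strictly to $0$. We let $A_n$ be the solution of $\Lambda(A_n)=1$, which exists for large $n$ by Lemma~\ref{Lloc}.

The scale is determined by an extremal problem. For $\kappa\in[0,\infty]$, with the convention $0\cdot\infty=0$, let
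\[
\Psi(r,s,c):=G(r)+G(s)+\kappa I(c),\qquad G(r):=\int_1^ry^{\gamma-1}\dd y,\qquad I(c):=-\tfrac12\log(1-c^2).
\]
Let $t_*$ be the maximum of $T$ on $\Delta:=\{\frac13\le s\le r\le1,\ |c|\le1\}$ subject to $\Psi\le0$. We call a maximizer $(r,s,c)$ an \emph{optimal point}, and define its \emph{scale} by
\[
\beta:=r^{1-\gamma}(r+sc)/t_*.
\]
For $\kappa=0$ the optimal point is $(1,1,1)$ and $\beta=1$. For $\kappa=\infty$ it is $(1,1,0)$ and $\beta=1/\sqrt2$. Lemma~\ref{Lopt} shows that the optimal point is always unique, with one exception. If $1<\gamma<2$, there is a single \emph{critical value} $\kappa_\gamma\in(0,\infty)$ with two optimal points, and their scales satisfy $\beta_1>\beta_2$.

\begin{theorem}\label{T1}
Let $d=d_n\ge2$ be arbitrary, assume \eqref{H1} and \eqref{H2}, and put
\[
\kappa_n:=\frac{d\,b_n}{a_n},\qquad \sigma_n:=\frac{a_n}{b_n\sqrt d}.
\]
\begin{enumerate}
\item[(i)] If $\sigma_n\to\infty$ and $\kappa_n\to\kappa\in[0,\infty]$, where $\kappa$ is not critical, then
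\[
\frac{\MM-A_n}{\beta b_n}\dto V.
\]
\item[(ii)] If $1<\gamma<2$ and $\kappa_n\to\kappa_\gamma$, then there are $w_n\in[0,1]$ such that, for every $x$,
\[
\PP(\MM\le A_n+xb_n)=\exp\bigl(-w_ne^{-x/\beta_1}-(1-w_n)e^{-x/\beta_2}\bigr)+o(1).
\]
For $\PP(|X|>x)=e^{-x^\gamma}$, every $w\in(0,1)$ is the limit of $w_n$ along suitable sample sizes and dimensions.
\item[(iii)] If $\sigma_n\to\sigma\in[0,\infty)$, then
\[
\frac{\sqrt2\,\MM-2a_n}{b_n}\dto Z_\sigma:=\sup_{i<j}\,(\xi_i+\xi_j+\sigma N_{ij}),
\]
where $\xi_1>\xi_2>\cdots$ form a Poisson process with intensity $e^{-x}$, and the $N_{ij}$ are standard normal, independent of each other and of this process. The law of $Z_\sigma$ is not of Gumbel type.
\end{enumerate}
In particular, if $\gamma\notin(1,2)$, then $\MM$ has a Gumbel limit under some affine normalization if and only if $d=o(a_n^2/b_n^2)$.
\end{theorem}

\begin{remark}\label{Rall}
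Every subsequence has a further subsequence that falls under (i), under (ii) with $w_n$ convergent, or under (iii). By the convergence of types theorem, the list of nondegenerate limit laws is therefore complete. The last assertion of the theorem follows in the same way; for its ``if'' part, normalize $\MM$ by two of its quantiles. The laws in (ii) are not Gumbel for $0<w<1$, since $\beta_1\ne\beta_2$.
\end{remark}

\begin{remark}
The variable $Z_\sigma$ is not new. Heiny, Jiang, Pham and Qi \cite{HJPQ} obtained it as a limit for maxima of a Gaussian field, and for diameters of samples with independent coordinates whose fourth moment diverges.
\end{remark}

Under \eqref{JJa}, the centering has a closed form up to almost the square root of $a_n/b_n$. The next theorem reduces to \eqref{JJb} when $d$ is fixed.

\begin{theorem}\label{T2}
Assume \eqref{JJa}, with $b_n=o(a_n)$ and $d^2\log(a_n/b_n)=o(a_n/b_n)$. Then
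\[
\frac{\MM-2a_n}{b_n}+\frac{d-1}2\log\frac{a_n}{b_n}-\log\log\frac{a_n}{d\,b_n}-\log c_d\dto V.
\]
\end{theorem}

For the normal distribution and its relatives, $|X|$ concentrates as $d$ grows, and \eqref{H1}--\eqref{H2} need not hold. For these distributions we have a uniform result, with no tail condition and no relation between $n$ and $d$.

\begin{theorem}\label{T3}
There is an absolute constant $C$ with the following property. If $n,d\ge2$ and $X$ has a spherically symmetric log-concave density on $\R^d$, then for some $A\in\R$ and $B>0$,
\[
\sup_x\bigl|\PP(\MM\le A+Bx)-e^{-e^{-x}}\bigr|\le C\Bigl(\frac1d+\frac1{\log n}\Bigr).
\]
\end{theorem}

The constants $A$ and $B$ are given in \eqref{AB}. Theorems \ref{T1} and \ref{T3} both rest on the following inequality. By conditioning on the lengths, it applies to every spherically symmetric sample.

\begin{theorem}\label{T4}
Let $U_1,\dots,U_n$ be independent uniform unit vectors in $\R^d$, $d\ge2$. Let $t,r_1,\dots,r_n\ge0$, and put $p_{ij}:=p_t(r_i,r_j)$ and $\varepsilon:=\min(1/d,\,2\max_{i<j}p_{ij})$. Then
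\[
\Bigl|\PP\Bigl(\max_{i<j}|r_iU_i-r_jU_j|\le t\Bigr)-\prod_{i<j}(1-p_{ij})\Bigr|\le\sqrt{\varepsilon/8}.
\]
\end{theorem}

Section~\ref{Sex} contains examples, and Sections~\ref{Sangle}--\ref{Sother} the proofs. In Section~\ref{Sfurther} we show that the rates in Theorems \ref{T3} and \ref{T4} are sharp and describe what is not covered.

\section{Examples}\label{Sex}

\begin{example}
Let the law of $|X|$ be fixed, with $\PP(|X|>x)=e^{-g(x)+o(1)}$ as $x\to\infty$. Suppose that $g'$ is continuous and regularly varying with index $\gamma-1$, and that $xg'(x)\to\infty$. Take $g(a_n)=\log n$, $b_n=1/g'(a_n)$ and $g_n=g-\log n$. Then \eqref{H1} and \eqref{H2} hold for every sequence $d_n$.

For the tail $e^{-x^\gamma}$ we have $a_n/b_n=\gamma\log n$. If $\gamma\notin(1,2)$, the Gumbel law thus holds exactly when $d=o(\log^2n)$. If $1<\gamma<2$, it can also fail for $d\sim\gamma\kappa_\gamma\log n$. A standard lognormal radius has $\gamma=0$ and $a_n/b_n\sim\sqrt{2\log n}$, so the exact range is $d=o(\log n)$.
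\end{example}

\begin{example}
The tails $\exp(-\int_0^xh)$ with $h$ continuous and $h(x)\to1$ are the case $\gamma=1$ of the preceding example. They may violate \eqref{JJa}, and were left open in \cite[Remark 1.2]{JJ}. Theorem~\ref{T1} gives $\MM-A_n\dto V$ for $d=o(\log n)$, and $\sqrt2(\MM-A_n)\dto V$ for $\log n\ll d\ll\log^2n$.
\end{example}

\begin{example}
Theorem~\ref{T3} applies to the standard normal distribution, to densities proportional to $e^{-|\mathbf x|^\gamma}$ with $\gamma\ge1$, and to the uniform distribution in a ball. In each case the diameter is asymptotically Gumbel however $n$ and $d$ tend to infinity.
\end{example}

\section{Proof of Theorem \ref{T4}}\label{Sangle}

We expose the points one at a time, as Liu, Mohanty, Schramm and Yang \cite{LMSY} do for random geometric graphs. We also bound an eigenvalue through its multiplicity, a device known from Sarnak and Xue \cite{SX} and Gowers \cite{Gowers}.

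\begin{proof}[Proof of Theorem \ref{T4}]
Fix $j\ge2$. For $i<j$ write $p_i:=p_{ij}$, $q_i:=1-p_i$ and $h_i(u,v):=\mathbf 1\{|r_iu-r_jv|\le t\}$. Integrals over the sphere are taken with respect to the uniform probability measure.

The kernel $h_i-q_i$ depends only on $\langle u,v\rangle$. The corresponding operator annihilates constants and acts as a scalar on the spherical harmonics of each positive degree, which form a space of dimension at least $d$. Its eigenvalues $\nu$, counted with multiplicity, satisfy $\sum\nu^2=p_iq_i$. Hence $\nu^2\le p_iq_i/d$. On functions of mean zero the operator agrees with those given by $h_i$ and by $h_i-1$, so also $\nu^2\le\min(p_i,q_i)^2\le2p_i^2q_i$. Thus $\nu^2\le\varepsilon p_iq_i$.

The square of the operator has kernel $\chi_i(v,v'):=\int h_i(u,v)h_i(u,v')\dd u-q_i^2$, and
\[
\iint\chi_i=0,\qquad \iint\chi_i^2=\sum\nu^4\le\varepsilon p_i^2q_i^2,\qquad 0\le q_i^2+\chi_i\le q_i.
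\]
Let $Y_j:=\int\prod_{i<j}h_i(U_i,v)\dd v$. Then $\E Y_j=Q_j:=\prod_{i<j}q_i$ and $\E Y_j^2=\iint\prod_{i<j}(q_i^2+\chi_i)$. In the expansion of this product, the terms with one factor $\chi$ integrate to zero. We group the terms with at least two such factors by the two largest indices $i<l$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Var Y_j&=\sum_{i<l<j}\iint\chi_i\chi_l\prod_{m<i}(q_m^2+\chi_m)\prod_{i<m<j,\ m\ne l}q_m^2\\
&\le\varepsilon Q_j\sum_{i<l<j}p_ip_l\le\frac\varepsilon2Q_j\log^2Q_j\le\frac\varepsilon2(1-Q_j)^2.
\end{align*}
Let $E_j$ be the event that the first $j$ points have diameter at most $t$. Then
\[
|\PP(E_j)-Q_j\PP(E_{j-1})|=|\operatorname{Cov}(\mathbf 1_{E_{j-1}},Y_j)|\le\sqrt{\varepsilon/8}\,(1-Q_j).
\]
Multiply by $\prod_{l>j}Q_l$ and sum over $j$. The result follows because $\sum_j(1-Q_j)\prod_{l>j}Q_l\le1$.
\end{proof}

We shall also need estimates for a single angle. The density of $\eta$ is
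\begin{equation}\label{dens}
f_\eta(c)=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma(k)}(1-c^2)^{k-1},\qquad|c|<1.
\end{equation}
For $0\le c<1$, the substitution $1-y^2=(1-c^2)(1-z^2)$ in $\int_c^1f_\eta(y)\dd y$ gives $\PP(\eta>c)=(1-c^2)^k\int_0^1(z/y)f_\eta(z)\dd z$. Since $z\le y\le c+z$,
\begin{equation}\label{cap}
\delta_0\frac{(1-c^2)^k}{1+c\sqrt d}\le\PP(\eta>c)\le(1-c^2)^k,
\end{equation}
where $\delta_0:=\inf_{d\ge2}\PP(\eta>d^{-1/2})>0$.

\section{Proof of Theorem \ref{T1}}\label{Smain}

We rescale so that $b_n=1$, and write $a,g,J,A$ without the subscript $n$. Then $a\to\infty$. By \eqref{H1}, $g'$ stays between two positive constants, $g'(a)\to1$, and $g'(x)/g'(x')\to1$ whenever $x-x'=o(a)$. Moreover $g(ay)=aG(y)+o(a)$ uniformly.

Let $\zeta_1<\zeta_2<\cdots$ be a Poisson process of rate one on $(0,\infty)$. Define $\rho_i\in J$ by $e^{-g(\rho_i)}=\zeta_i$ whenever this is possible. The $\rho_i$ form a Poisson process with intensity measure $\mu$. Let $D$ be the diameter of the points $\rho_iU_i$, with independent uniform directions $U_i$. We first prove the theorem for $D$, and then compare $D$ with $\MM$.

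Unlike in \cite{JJ}, an outer point may belong to many long pairs with nonvanishing probability. For this reason \eqref{Lambda} counts outer endpoints: $\Lambda(t)$ is the expected number of points that are more than $t$ away from some point of smaller length. To count the pairs themselves, let $m_t$ be the restriction of $\mu\times\mu\times\mathcal L(\eta)$ to the set $\{(r,s,c):s<r,\ T(r,s,c)>t\}$. Its first marginal is $\lambda(r,t)\dd\mu(r)$.

We state five lemmas, deduce the theorem, and then prove the lemmas. An optimal point is called \emph{balanced} if $s=r<1$, and \emph{outer} if $s<r=1$.

\begin{lemma}\label{Lopt}
Let $0<\kappa<\infty$. If $\gamma\le1$ or $\gamma\ge2$, there is exactly one optimal point; it is outer in the first case and balanced in the second. If $1<\gamma<2$, there is $\kappa_\gamma\in(0,\infty)$ such that the optimal point is unique and balanced for $\kappa<\kappa_\gamma$, and unique and outer for $\kappa>\kappa_\gamma$. At $\kappa_\gamma$ there are exactly two optimal points, namely the balanced limit from the left and the outer limit from the right. Their scales satisfy $\beta_1>\beta_2$.
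\end{lemma}

In the next four lemmas we assume $\sigma_n\to\infty$ and $\kappa_n\to\kappa\in[0,\infty]$. This covers both (i) and (ii). Note that $t_*\ge\sqrt2>1.4$.

\begin{lemma}\label{Lloc}
For fixed $t'<t_*$ we have $\Lambda(at')\to\infty$; thus $\liminf A/a\ge t_*$. If $t=A+O(1)$, $K$ is fixed, and $\mathcal O\subset\R^3$ is a fixed open set containing the optimal points, then
\[
m_t\{r\le a+K,\ (r/a,s/a,c)\notin\mathcal O\}\to0.
\]
\end{lemma}

\begin{lemma}\label{Lpo}
Suppose that $1.4a\le t\le3a$ and $\Lambda(t)=O(1)$. Then, for every fixed $K>0$,
\[
\textup{(a)}\ \ p_t(a+K,a+K)\to0,\qquad
\textup{(b)}\ \ m_t\{r\le a+K,\ r-s\le K\}\to0,
\]
and \textup{(c)} $\PP(D\le t)=e^{-\Lambda(t)}+o(1)$.
\end{lemma}

If the optimal point is unique, we put $\Lambda_1:=\Lambda$ and $\beta_1:=\beta$. In the critical case, let $(r_1,r_1,c_1)$ be the balanced point. We then write $\Lambda=\Lambda_1+\Lambda_2$, where $\Lambda_1$ is the part of the integral in \eqref{Lambda} with $r\le a(1+r_1)/2$.

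\begin{lemma}\label{Lshift}
For each $j$ and each fixed $x$, $\Lambda_j(A+x)=\Lambda_j(A)e^{-x/\beta_j}+o(1)$.
\end{lemma}

Let $x_-$ be the smallest $x\in J$ with $g(x)\ge-k\log a$.

\begin{lemma}\label{Lwin}
$A-a-x_-\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Cases (i) and (ii) for $D$.} Lemmas \ref{Lpo}(c) and \ref{Lshift} give the stated limits for $D$, with $w_n=\Lambda_1(A)$.

\emph{Case (iii) for $D$.} Put $\xi_i:=-\log\zeta_i$ and let $x>0$. The pair $(1,2)$ gives
\[
\PP(Z_\sigma>x)\ge\tfrac12\PP(\zeta_1\zeta_2<e^{-x})\ge\tfrac12\int_{e^{-x/2}}^1e^{-y}\frac{e^{-x}}y\dd y\ge\frac{xe^{-x}}{4e}.
\]
Counting pairs of points below $x$, we get
\[
\PP(Z_\sigma>x)\le e^{-x}+\iint_{u,v\le x}e^{-u-v}\PP(u+v+\sigma N_{12}>x)\dd u\dd v
\le e^{-x}+\E\bigl[(x+\sigma|N_{12}|)e^{\sigma N_{12}-x}\bigr].
\]
So $Z_\sigma$ is finite and has a tail of exact order $xe^{-x}$, which no Gumbel law has.

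In case (iii), $d\to\infty$. Writing the $U_i$ as normalized Gaussian vectors, we see from the central limit theorem that the variables $-\sqrt d\langle U_i,U_j\rangle$ converge jointly to the $N_{ij}$. Also $\rho_i-a\to\xi_i$. Hence, jointly for any finite set of pairs,
\[
\bigl(|\rho_iU_i-\rho_jU_j|^2-2a^2\bigr)/(2a)\dto\xi_i+\xi_j+\sigma N_{ij}.
\]
To control the remaining pairs, fix $K>0$ and $L\ge10K$. Suppose that $s<r\le a+K$, that $s=a-v$ with $v\ge L$, and that $T(r,s,c)^2>2a^2-2aK$. For large $n$ this forces $2rsc>av-5aK\ge av/2$, and so $c>v/(6a)$. Since $k/a^2$ is bounded below, \eqref{cap} shows that the expected number of such pairs is at most $C\int_L^\infty e^{Cv-v^2/C}\dd v$, with $C$ independent of $n$ and $L$. Letting $L\to\infty$ and then $K\to\infty$ gives $(D^2-2a^2)/(2a)\dto Z_\sigma$. Equivalently, $\sqrt2D-2a\dto Z_\sigma$.

\emph{From $D$ to $\MM$.} In all cases $D-a-x_-\to\infty$ in probability. In (i) and (ii) this follows from Lemma~\ref{Lwin}, and in (iii) we have $x_-=a/3$ for large $n$.

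We may realize the sample, in decreasing order of length, as $R_iU_i$, $i\le n$, where
\[
R_i>x\iff\zeta_i<\zeta_{n+1}\PP(|X|>x)\qquad(x\ge0).
\]
This equivalence also holds for $i>n$ if we put $R_i:=0$. Fix $K>0$. By \eqref{H2}, $\zeta_{n+1}\PP(|X|>x)=e^{-g(x)+o_p(1)}$ uniformly on $[x_-,a+K+1]$. Consider the event $\{\zeta_1>e^{-g(a+K)}\}$, whose probability tends to $\exp(-e^{-K})$. On this event, with $\rho_i:=0$ where it was undefined,
\[
\max_i|\max(R_i,x_-)-\max(\rho_i,x_-)|=o_p(1).
\]
With high probability on the event, all lengths are at most $a+K+1$. A pair at distance more than $a+x_-+K+2$ in either configuration then has both lengths above $x_-+1$. Its distance in the other configuration therefore differs by $o_p(1)$, uniformly over such pairs. Since $K$ is arbitrary, $\MM-D\to0$ in probability.

\emph{Every $w$ occurs.} For the tail $e^{-x^\gamma}$, in the original units, take $a_n=\log^{1/\gamma}n$, $b_n=a_n/(\gamma\log n)$ and $g_n(x)=x^\gamma-\log n$. These make sense for real $n$. Define $w(n,d):=\Lambda_1(A_n)$, always splitting the integral with the $r_1$ that belongs to $\kappa_\gamma$. This is a continuous function of $n$.

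Let $d\to\infty$ with $d/(\gamma\log n)=\kappa$. By Lemmas \ref{Lopt} and \ref{Lloc} (the latter uses only \eqref{H1}), $w(n,d)\to1$ if $\kappa$ is slightly below $\kappa_\gamma$, and $w(n,d)\to0$ if $\kappa>\kappa_\gamma$. Given $w\in(0,1)$, the intermediate value theorem therefore yields real $n(d)$ with $w(n(d),d)=w$ for large $d$ and $d/(\gamma\log n(d))\to\kappa_\gamma$. For the sample size $\lceil n(d)\rceil$, conditions \eqref{H1} and \eqref{H2} hold with $a_{n(d)},b_{n(d)},g_{n(d)}$, and the weight is $w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lopt}]
\emph{Step 1: at most one point of each kind.} Taking $r=1$, $c>0$ small and $G(s)=-\kappa I(c)$ shows that $t_*>\sqrt2$. An optimal point therefore has $0<c<1$ and $s>1/3$. It has $\Psi=0$, since otherwise $c$ could be increased. In particular $s<1$.

The part of $\{T=t_*,\ c>0\}$ with $r=1$ is parametrized by $s=\ell e^{-u}$ and $c=\ell\sinh u$, where $\ell^2=t_*^2-1$ and $u>0$. The part with $r=s$ is parametrized by $r=e^{-u}$ and $c=t_*^2e^{2u}/2-1$. On both curves $\Psi$ is strictly convex in $u$. Between two optimal points on one curve there would thus be an optimal point with $\Psi<0$, which is impossible.

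\emph{Step 2: there are no other optimal points.} Write $r/s=e^{2v}$, and vary $v$ with $c$ and $G(r)+G(s)$ fixed. The derivative of $T$ has the sign of $(r+sc)r^{1-\gamma}-(s+rc)s^{1-\gamma}$, which is the sign of
\[
\sinh((2-\gamma)v)-c\sinh(\gamma v).
\]
For $v>0$ this is positive if $\gamma\le1$ and negative if $\gamma\ge2$. This settles these two cases.

Let now $1<\gamma<2$. Since $y\coth y$ increases for $y>0$, the function $c(v):=\sinh((2-\gamma)v)/\sinh(\gamma v)$ has negative derivative. It starts from $\bar c:=(2-\gamma)/\gamma$. Hence an optimal point satisfies
\begin{equation}\label{cbar}
c\ge\bar c\ \text{ if }r=s,\qquad c\le c(v)<\bar c\ \text{ if }r>s,
\end{equation}
and $c=c(v)$ if $s<r<1$.

The equation $\Psi=0$ reads $r^\gamma+s^\gamma=q(\kappa,c):=2-\gamma\kappa I(c)$. Along the curve $\{\Psi=0,\ c=c(v)\}$ the derivative in $v$ at fixed $c$ vanishes, so
\[
\frac{\mathrm d\log T}{\mathrm dv}=c'(v)\Bigl(\frac1{2(\cosh2v+c)}-\frac{\kappa c}{q(\kappa,c)(1-c^2)}\Bigr).
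\]
This has the sign of $\Phi-2/\kappa$, where $\Phi:=\gamma I(c)+2c(\cosh2v+c)/(1-c^2)$. Put $z:=2v$ and $\alpha:=\gamma-1$. The addition formulas give
\[
1-c^2=\frac{\sinh z\,\sinh\alpha z}{\sinh^2(\gamma z/2)},\qquad
\cosh z+c=\sinh z\coth\frac{\gamma z}2,\qquad
\Phi=\gamma I(c)+\frac{\sinh z}{\sinh\alpha z}-1.
\]
Let $f(y):=y\coth(yz)$. Since $f$ is increasing and $\alpha<\gamma/2<1$,
\[
\frac{\mathrm d\Phi}{\mathrm dz}=\frac{\sinh z}{\sinh\alpha z}\bigl(f(1)-f(\alpha)\bigr)-\frac\gamma2\bigl(f(1)+f(\alpha)-2f(\gamma/2)\bigr)
>\Bigl(1-\frac\gamma2\Bigr)\bigl(f(1)-f(\alpha)\bigr)>0.
\]
So $T$ has no local maximum on the curve, and no optimal point has $s<r<1$.

\emph{Step 3: a single transition.} Suppose that a balanced point with cosine $c_1$ is optimal at $\kappa$, and an outer point with cosine $c_2$ is optimal at some $\kappa'<\kappa$. Multiply the two lengths of each point by the factor that gives $\Psi=0$ at the other parameter value. The constraint $r\le1$ is preserved. The constraint $s\ge1/3$ may be ignored, since $T<4/3$ when it fails. We obtain
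\[
\frac{q(\kappa,c_2)}{q(\kappa',c_2)}\le\Bigl(\frac{t_*(\kappa)}{t_*(\kappa')}\Bigr)^\gamma\le\frac{q(\kappa,c_1)}{q(\kappa',c_1)}.
\]
But $c_2<c_1$ by \eqref{cbar}, and $q(\kappa,c)/q(\kappa',c)$ is strictly decreasing on $[0,c_1]$. This is a contradiction.

The optimal $c$ tends to $1$ as $\kappa\to0$, because $t_*\to2$, and it tends to $0$ as $\kappa\to\infty$. By \eqref{cbar} there is therefore a threshold $\kappa_\gamma\in(0,\infty)$, with only a balanced point below it and only an outer point above it. The value $t_*$ is continuous in $\kappa$, as one sees by adjusting $c$ to keep $\kappa I(c)$ fixed. Hence limits of optimal points are optimal, and both kinds occur at $\kappa_\gamma$.

\emph{Step 4: the scales differ.} Let the two points be $(r_1,r_1,c_1)$ and $(1,s_2,c_2)$. Put $y:=r_1^\gamma$ and $p:=2/\gamma\in(1,2)$. We have $y>1/2$, since $r_1\ge t_*/2>2^{-1/2}$. By \eqref{cbar},
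\[
t_*^2=2r_1^2(1+c_1)\ge2py^p,\qquad 1+s_2^\gamma=q(\kappa_\gamma,c_2)>q(\kappa_\gamma,c_1)=2y.
\]
Moreover $\beta_1=t_*/(2y)$ and $\beta_2=(t_*^2+1-s_2^2)/(2t_*)$. By the concavity of $u^{p-1}$,
\[
2t_*(\beta_1-\beta_2)=t_*^2\frac{1-y}y-(1-s_2^2)>2(1-y)py^{p-1}-\int_{2y-1}^1pu^{p-1}\dd u\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lloc}]
Decrease the lengths of an optimal point slightly, and also its cosine if that equals $1$. This gives $1/3<s'<s''<r'<r''<1$ and $0\le c'<1$ with $T(r',s',c')>t'$ and $\Psi(r',s',c')<0$. For $r\in[ar',ar'']$, \eqref{cap} yields
\[
\lambda(r,at')\ge\mu[as',as'']\,\PP(\eta>c')=e^{-a(G(s')+\kappa I(c'))+o(a)}.
\]
Also $\mu[ar',ar'']=e^{-aG(r')+o(a)}$, where $G(r')<0$. Since $1-e^{-\lambda}\ge\frac12\min(1,\lambda)$, we get $\Lambda(at')\to\infty$.

Each point of the compact set $\Delta\setminus\mathcal O$ has $T<t_*$ or $\Psi>0$. In the coordinates $(r/a,s/a,c)$, it therefore has a neighbourhood whose $m_t$-measure tends to $0$. In the first case the measure is eventually zero, and in the second we use the upper bound in \eqref{cap}. Finitely many of these neighbourhoods, together with $\mathcal O$, cover $\Delta$. For large $n$ they also cover all triples with $r\le a+K$.
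\end{proof}

\begin{proof}[Proof of Lemma \ref{Lpo}]
Since $t$ exceeds all lengths in $J$, both $p_t(r,s)$ and $\lambda(r,t)$ increase with the lengths. In particular $(e^L+o(1))(1-e^{-\lambda(a-L,t)})\le\Lambda(t)$ for fixed $L$. We can thus fix $L>0$ such that $\lambda(r,t)\le1$ for $r\le a-L$ and large $n$. Then
\begin{equation}\label{mbd}
m_t\{r\le a-L\}\le2\Lambda(t)=O(1).
\end{equation}

(a) For fixed $L'>L$ we have $p_t(a-L',a-L')\,\mu[a-L',a-L]\le1$. Now $p_t(r,r)=\PP(\eta>t^2/(2r^2)-1)$, and the thresholds for $r=a-L'$ and $r=a+K$ differ by $O(1/a)$. This is $o(d^{-1/2})$ because $\sigma_n\to\infty$. By \eqref{dens}, the distribution functions of $\sqrt d\,\eta$, $d\ge2$, are uniformly equicontinuous. So $\limsup p_t(a+K,a+K)\le1/(e^{L'}-e^L)$, and we let $L'\to\infty$.

(b) Fix an integer $N$, and let $E:=\{r\le a-L-NK,\ 0<r-s\le K,\ T>t\}$. Consider the maps $(r,s,c)\mapsto(r+jK,s-jK,c)$ for $0\le j<N$. They do not decrease $T$, since
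\begin{equation}\label{Tid}
T^2=\tfrac12(r+s)^2(1+c)+\tfrac12(r-s)^2(1-c).
\end{equation}
On $E$ we have $s\ge(t-K)/2$, so the lengths stay in $J$. As $r-s=O(1)$, the density of $\mu\times\mu$ changes by a factor $1+o(1)$, uniformly. The $N$ images of $E$ are disjoint, and \eqref{mbd} gives $\limsup m_t(E)=O(1/N)$. In the rest of the set in (b), both lengths are $a+O(1)$, so its measure tends to $0$ by (a). Let $N\to\infty$.

(c) Put $S(r):=\sum_{\rho_j<r}p_t(r,\rho_j)$, which has mean $\lambda(r,t)$. By (a), $\max_{i<j}p_t(\rho_i,\rho_j)\to0$ in probability. Theorem~\ref{T4}, applied given the lengths, and the elementary bound
\begin{equation}\label{prod}
\Bigl|\prod(1-p_{ij})-e^{-\sum p_{ij}}\Bigr|\le\max p_{ij}
\end{equation}
show that $\PP(D\le t)=\E\prod_ie^{-S(\rho_i)}+o(1)$. On the other hand, $\E\prod_ie^{-\lambda(\rho_i,t)}=e^{-\Lambda(t)}$. By the Mecke formula, these two expectations differ by at most
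\[
\int\E\bigl|e^{-S(r)}-e^{-\lambda(r,t)}\bigr|\dd\mu(r).
\]
Let $K$ be large. The integrand vanishes for $r\le t/2$, and the range $r>a+K/2$ contributes at most $e^{-K/2}+o(1)$.

For the other $r$, replace the part of $S(r)$ coming from $\rho_j\ge r-K$ by its mean. By (b), this changes the integral by $o(1)$. The new variable $\tilde S\ge0$ has mean $\lambda=\lambda(r,t)$, and for large $n$
\[
\Var\tilde S\le p_t(r,r-K)\lambda\le\lambda^2/\mu[r-K,r]\le e^{-K/3}\lambda^2.
\]
Concavity of $1-e^{-y}$ gives $|e^{-\tilde S}-e^{-\lambda}|\le|\tilde S/\lambda-1|(1-e^{-\lambda})$. The whole integral is therefore at most $e^{-K/2}+e^{-K/6}\Lambda(t)+o(1)$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lshift}]
Let $t=A+O(1)$, and suppose that $x>0$ or that $\Lambda(t)=O(1)$. We claim that
\begin{equation}\label{shift}
\Lambda_j(t+x)\ge\bigl(e^{-x/\beta_j}-o(1)\bigr)\Lambda_j(t)-o(1).
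\end{equation}
Let $(r_*,s_*,c_*)$ be the $j$th optimal point. At this point $\partial T/\partial r$ equals $\theta:=(r_*+s_*c_*)/t_*=\beta_jr_*^{\gamma-1}$. Fix $\varepsilon>0$ and put $u:=x/\theta+\varepsilon$. The derivative $\partial T/\partial r$ is continuous and is unchanged when $r$ and $s$ are scaled together. We can thus choose a neighbourhood $\mathcal O$ of the point so small that, for large $n$ and $(r/a,s/a,c)\in\mathcal O$:
\begin{itemize}
\item $T(r+u,s,c)\ge T(r,s,c)+x$;
\item the density of $\mu$ at $r+u$ is at least $\exp(-r_*^{\gamma-1}u-\varepsilon)$ times its density at $r$;
\item both $r$ and $r+u$ lie in the range of integration of $\Lambda_j$.
\end{itemize}
Let $\lambda'(r)$ be the contribution to $\lambda(r,t)$ from those $(s,c)$ with $(r/a,s/a,c)\in\mathcal O$ and $s<r+u$. Then $\lambda(r+u,t+x)\ge\lambda'(r)$, and so
\[
\Lambda_j(t+x)\ge\exp(-r_*^{\gamma-1}u-\varepsilon)\int\bigl(1-e^{-\lambda'(r)}\bigr)\dd\mu(r).
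\]
For each fixed $K$, the integral is at least $\Lambda_j(t)-e^{-K}-o(1)$. This follows from Lemma~\ref{Lloc} and, if $u<0$, from Lemma~\ref{Lpo}(b). Since $K$ and $\varepsilon$ are arbitrary, \eqref{shift} follows.

Taking $x>0$ and $t=A-x$ in \eqref{shift} shows that $\Lambda(A-x)=O(1)$. We may therefore apply \eqref{shift} for any real $x$, both from $A$ to $A+x$ and from $A+x$ back to $A$. The two inequalities give the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lwin}]
We may argue along subsequences. If $x_-=a/3$, the claim follows from $\liminf A/a\ge\sqrt2$. Otherwise $g(x_-)=-k\log a$, so $a-x_-$ has the order of $k\log a$, and $k=o(a)$. It suffices to show that $\Lambda(t)\to\infty$ for $t=a+x_-+K$ with $K>0$ fixed.

Fix $u>0$, and put $r:=a-u$ and $s_0:=x_-+K+u+k$. Then $r-s_0\to\infty$. For $s_0\le s<r$, \eqref{Tid} gives
\[
T(r,s,c)\ge(r+s)(1+c)/2\ge t+k-a(1-c).
\]
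Hence, by \eqref{cap},
\[
\lambda(a-u,t)\ge\mu[s_0,r]\,\PP(\eta>1-k/a)\ge(\delta_0-o(1))\frac{k^k}{1+\sqrt d}\,e^{-(g(s_0)-g(x_-))}.
\]
If $k\to\infty$, this tends to infinity, because $g(s_0)-g(x_-)=O(k)$. If $k$ is constant, then $x_-\sim a$ and $g(s_0)-g(x_-)\to K+u+k$. In both cases $\liminf\lambda(a-u,t)\ge\delta e^{-u}$, with $\delta>0$ independent of $u$. By Fatou's lemma,
\[
\liminf\Lambda(t)\ge\int_0^\infty\bigl(1-e^{-\delta e^{-u}}\bigr)e^u\dd u=\infty.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{Sother}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem~\ref{T1}(i) applies with $\kappa=0$ and $\beta=1$. Take $b_n=1$ and $g(x)=x-a$, and put
\[
\ell:=k\log a-\log\log(a/d)-\log c_d,\qquad t:=2a-\ell.
\]
By Lemma~\ref{Lshift} and monotonicity, it suffices to prove that $\Lambda(t)\to1$. The computation follows \cite[Section 3]{JJ}, keeping track of $d$. Stirling's formula gives $\log c_d=k\log d+O(k)$. Hence $\ell\sim k\log(a/d)$, $k=o(\ell)$ and $k\ell=o(a)$.

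Fix $K$, and let $r=a+u$ and $s=a+v$ with $v<u\le K$. Then $p_t(r,s)=0$ unless $z:=\ell+u+v>0$. In that case $u,v=O(\ell)$, and $T(r,s,\eta)>t$ means
\[
1-\eta<\frac{(r+s)^2-t^2}{2rs}=\frac{2z}a\bigl(1+O(\ell/a)\bigr).
\]
Since $k\ell=o(a)$, \eqref{dens} gives, uniformly,
\[
p_t(r,s)\sim\frac{2c_d}{ka^k}\,\frac{z^k}{\Gamma(k+1)}\sim\frac{2e^{-\ell}}\ell\,\frac{z^k}{\Gamma(k+1)}.
\]
Let $W$ have the gamma distribution with shape $k+1$ and unit scale. Integrating against $e^{-v}\dd v$, we find $\lambda(a+u,t)\sim(2/\ell)e^u\PP(W<\ell+2u)$, which tends to $0$ uniformly for $u\le K$. The range $u\le K$ therefore contributes $(1+o(1))\ell^{-1}\E\max(\ell+2K-W,0)$ to $\Lambda(t)$, and this tends to $1$. The range $u>K$ contributes at most $e^{-K}$. Let $K\to\infty$.
\end{proof}

For Theorem~\ref{T3} we truncate the lengths, as in \cite{JJ}. The expected number of long pairs is then a log-concave function of the threshold, while a small power of it is convex. Together these two properties force it to be nearly exponential. We use Pr\'ekopa's theorem \cite{Prekopa} that marginals of log-concave functions are log-concave; in particular, so are their convolutions and tail integrals.

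\begin{proof}[Proof of Theorem \ref{T3}]
Let $m:=\min(d,\log n)$. All implied constants are absolute, and we may assume that $m$ is large. Write $R:=|X|$, $R_i:=|X_i|$, $\PP(R>r)=e^{-g(r)}$ and $h:=g'$. The density of $R$ is $e^{-\psi}$, where $\psi(r)+(d-1)\log r$ is convex. In particular $\psi$ and $g$ are convex.

Define $\bar a$ by $n\PP(R>\bar a)=1/m$, and define $H$, $A$ and $B$ by
\begin{equation}\label{AB}
H(t):=\binom n2\PP\bigl(|X_1-X_2|>t,\ R_1,R_2\le\bar a\bigr),\qquad H(A)=1,\qquad B:=-1/H'(A).
\end{equation}
The density of $X$ restricted to $|\mathbf x|\le\bar a$ is log-concave. Its convolution with itself is continuous, radial and log-concave. Hence $H$ is differentiable and log-concave on $(0,\infty)$. We also put
\[
\varepsilon:=1/40,\qquad c_0:=\varepsilon\sqrt{m/d},\qquad N:=\varepsilon^2m/4,\qquad t_0:=\bar a\sqrt{2(1+c_0)}.
\]

\emph{Step 1: $H(t_0)\ge m$.} Let $r$ be interior to the support of $R$. Convexity of $\psi$ gives $\psi'(r+)\le h(r)$, and hence
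\[
\psi(r-u)\ge\psi(r)-uh(r)+(d-1)u^2/(2r^2),\qquad0\le u<r.
\]
Integrating over $u$, with $z:=rh(r)/\sqrt{d-1}$, we obtain $e^{g(r)}-1\le\sqrt{2\pi}\,ze^{z^2/2}$. If $g(r)\ge m/2$, it follows that $z^2\ge g(r)$, and thus $rh(r)\ge\sqrt{dm}/2$.

Define $r_0$ by $g(r_0)=\log n-\varepsilon m/10$. Then
\[
\log(\bar a/r_0)\le2(\varepsilon m/10+\log m)/\sqrt{dm}\le c_0/4,
\]
so $t_0^2\le2r_0^2(1+2c_0)$. By \eqref{cap},
\[
H(t_0)\ge\binom n2\PP(r_0<R\le\bar a)^2\,\PP(\eta>2c_0)\ge\frac{\delta_0}8\,\frac{e^{\varepsilon m/5-4\varepsilon^2m}}{1+\sqrt m}\ge m.
\]
In particular $A>t_0$ and $H'(A)<0$, so \eqref{AB} is well defined.

\emph{Step 2: $H$ is nearly exponential.} Let $t\ge t_0$ and $0<r,s\le\bar a$. Then $p:=p_t(r,s)=\PP(\eta>c)$ with $c=(t^2-r^2-s^2)/(2rs)\ge c_0$. By \eqref{cap},
\begin{equation}\label{psmall}
p_t(r,s)\le e^{-kc_0^2}\le e^{-N}.
\end{equation}
For $c<1$, the identity
\[
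\frac{(1-c^2)^k}c=\int_c^1(1-y^2)^{k-1}(d-2+y^{-2})\dd y
\]
shows that $p/f_\eta(c)\ge(1-c^2)/(c(d-2+c^{-2}))$. With primes denoting derivatives in $t$, we get
\[
\frac{pp''}{(p')^2}=\frac p{f_\eta(c)}\Bigl(\frac{(d-3)c}{1-c^2}-\frac{rs}{t^2}\Bigr)\ge\frac{d-3-c^{-1}}{d-2+c^{-2}}\ge1-\frac4{dc_0^2}=1-\frac1N.
\]
Thus $p^{1/N}$ is convex in $t$ until it reaches $0$, where it stays. It is therefore convex on $[t_0,\infty)$. By Minkowski's inequality in $L^N$, so is $H^{1/N}$.

Log-concavity gives $H(A+Bx)\le e^{-x}$, and Step 1 then gives $t_0\le A-B\log m$. Using the tangent to $H^{1/N}$ at $A$, we obtain
\begin{equation}\label{sand}
e^{-x-x^2/N}\le(1-x/N)^N\le H(A+Bx)\le e^{-x},\qquad|x|\le\log m.
\end{equation}
Since $x^2e^{-x}\exp(-e^{-x}/2)$ is bounded, $e^{-H(A+Bx)}=e^{-e^{-x}}+O(1/m)$ in this range.

\emph{Step 3: reduction to a variance.} Fix $t=A+Bx$ with $|x|\le\log m$, and write $H=H(t)$. By \eqref{sand}, $H\ge1/(2m)$. Let
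\[
S:=\sum_{i<j}p_t(R_i,R_j)\mathbf 1\{R_i,R_j\le\bar a\},
\]
which has mean $H$. Since $\PP(\max_iR_i>\bar a)\le1/m$, Theorem~\ref{T4}, \eqref{prod} and \eqref{psmall} give $\PP(\MM\le t)=\E e^{-S}+O(1/m)$.

For $y\ge0$ we have
\[
0\le e^{-y}-e^{-H}+e^{-H}(y-H)\le(y-H)^2/H^2,
\]
because the middle expression divided by $(y-H)^2$ decreases in $y$. Hence $|\E e^{-S}-e^{-H}|\le\Var S/H^2$. Put $\bar\lambda(r):=n\E[p_t(r,R);R\le\bar a]$, which is increasing for $r\le\bar a$. Terms of $S$ with disjoint index pairs are independent, so
\begin{equation}\label{varS}
\Var S\le He^{-N}+n\E[\bar\lambda(R)^2;R\le\bar a].
\end{equation}

\emph{Step 4: the variance.} Write $y=y(r):=ne^{-g(r)}$. We claim that
\begin{equation}\label{deg}
\bar\lambda(r)=O\bigl(H/(my)\bigr)\qquad\text{for almost all $r$ with }1/m\le y\le1.
\end{equation}
Let $\delta(r):=N/(2h(r))$. Convexity of $g$ gives $n\PP(R>r-\delta(r))\le e^{N/2}$. By \eqref{psmall}, the values $R>r-\delta(r)$ contribute at most $e^{-N/2}=O(H/m)$ to $\bar\lambda(r)$. Let $\lambda_0(r)$ be the remaining contribution.

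Condition on $R_1,R_2\le\bar a$, on $Y:=X_1-X_2$, and on the component $W$ of $(X_1+X_2)/2$ orthogonal to $Y$. The coordinate $z$ of $(X_1+X_2)/2$ along $Y$ then has an even log-concave density. At any $z>0$ this density is at most $1/(2z)$. We have $R_1=\phi(z)$ and $R_2=\phi(-z)$, where
\[
\phi(z):=\bigl((|Y|/2+z)^2+|W|^2\bigr)^{1/2}
\]
is convex. The inequality $R_1>R_2$ means $z>0$, and then $R_1-R_2\le2z\phi'(z)$. So the conditional law of $R_1$, restricted to the event $R_2\le R_1-\delta(R_1)$, has density at most $1/(2z\phi'(z))\le1/\delta(r)$ at $r=\phi(z)$. Integrating over $W$ and over $|Y|>t$ gives
\[
h(r)e^{-g(r)}\frac{\lambda_0(r)}n\le\frac H{\binom n2\delta(r)}.
\]
Thus $\lambda_0(r)\le8H/(Ny)$, which proves \eqref{deg}.

By monotonicity, $\bar\lambda=O(H/m)$ for $y\ge1$. Moreover $\int_{1/m}^n\bar\lambda\dd y=n^2H/\binom n2\le4H$. Consequently
\[
n\E[\bar\lambda(R)^2;R\le\bar a]=\int_{1/m}^n\bar\lambda^2\dd y=O\Bigl(\frac{H^2}{m^2}\int_{1/m}^1\frac{\mathrm dy}{y^2}+\frac{H^2}m\Bigr)=O\Bigl(\frac{H^2}m\Bigr).
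\]
By \eqref{varS} and Steps 2 and 3, $\PP(\MM\le A+Bx)=e^{-e^{-x}}+O(1/m)$ for $|x|\le\log m$. Monotonicity of distribution functions extends this to all $x$.
\end{proof}

\section{Further comments}\label{Sfurther}

\subsection{The rate in Theorem \ref{T3}}
Neither term can be replaced by one of smaller order, whatever the choice of $A$ and $B$. To see this, let $X$ be uniform in the unit ball.

If $d$ is fixed and $n\to\infty$, the normalized diameter converges to the Weibull law $F(x)=\exp(-(1-x/\alpha)^\alpha)$, $x\le\alpha$, with $\alpha=(d+3)/2$; see \cite{MM}. The second difference of $-\log(-\log F)$ at $-1,0,1$ is at least $1/\alpha$, whereas it vanishes for every Gumbel law. The uniform distance from $F$ to all Gumbel laws is thus at least a constant times $1/d$.

If $n$ is fixed and $d\to\infty$, then $|X_i|=1-O_p(1/d)$, and $\sqrt d\,((\MM)^2-2)/2$ converges to the maximum of $\binom n2$ independent standard normal variables. Hall \cite{Hall} showed that no normalization of this maximum approaches the Gumbel law at a rate faster than $1/\log n$.

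\subsection{The rate in Theorem \ref{T4}}
The order $d^{-1/2}$ is attained by three unit vectors and $t=\sqrt2$. The product in the theorem is then $1/8$. Two hemispheres whose poles make an angle $\vartheta$ intersect in a set of measure $(\pi-\vartheta)/(2\pi)$. The probability in the theorem is therefore
\[
\frac18+\frac1{2\pi}\E[\arcsin\eta;\eta>0]=\frac18+\frac{1+o(1)}{(2\pi)^{3/2}\sqrt d}\qquad(d\to\infty).
\]

\subsection{Other radial laws}
Conditions \eqref{H1} and \eqref{H2} do not cover the whole Gumbel domain of attraction. Theorem~\ref{T1}(ii) shows that membership in that domain together with $d=o(a_n^2/b_n^2)$ does not imply a Gumbel limit, even for the tail $\exp(-x^{3/2})$. When $d\to\infty$, Theorem~\ref{T4} reduces the problem for an arbitrary radial law to one about the lengths alone. We have not classified the limits in that generality, and we have no closed formula for $\kappa_\gamma$.

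\end{document}
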